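\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Ja}{\mathrm J}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bb}{\mathfrak b}
\newcommand{\gr}{\operatorname{gr}}
\title{\bfseries Basic superranks of the varieties of alternative, Malcev and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kuz'min and Shestakov computed the basic superranks of metabelian alternative, Malcev and Jordan algebras and asked whether the full varieties have finite basic superranks. We settle all three cases over a field of characteristic~$0$. Every variety of alternative algebras has a finite basic superrank, and so does the variety of all Malcev algebras. The basic superrank of the variety of all Jordan algebras is infinite. In particular its basic rank is infinite, which solves the Jordan case of a problem of Shirshov.
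\end{abstract}

\begin{quote}\small
{\bfseries Key words:} alternative algebra, Malcev algebra, Jordan algebra, superalgebra, basic rank, basic superrank, hook, s-identity.
\end{quote}

\section*{Introduction}

The ground field $F$ has characteristic~$0$. The \textit{basic rank} of a variety is the least number of generators of an algebra that generates it. It equals~$2$ for the varieties $\mathrm{Assoc}$ and $\mathrm{Lie}$ of associative and Lie algebras. In 1958 Shirshov asked for the basic ranks of the main varieties of nearly associative algebras \cite[Problem~1.159]{Dn}. Shestakov \cite{Sh77} showed that the varieties $\mathrm{Alt}$ and $\mathrm{Malc}$ of alternative and Malcev algebras have infinite basic rank. For the variety $\mathrm{Jord}$ of Jordan algebras the problem is recorded as open in \cite{KS}, and we know of no later solution.

By Kemer's theorem \cite{Kem}, every variety of associative algebras is generated by the Grassmann envelope of a finitely generated superalgebra. Varieties with this property are said to have a \textit{finite basic superrank}. Zaitsev \cite{Zai} found varieties of Lie algebras without it. Kuz'min and Shestakov \cite{KS} proved that the metabelian subvarieties of $\mathrm{Alt}$, $\mathrm{Malc}$ and $\mathrm{Jord}$ have finite basic superranks, and computed them. They asked whether finiteness holds for the three varieties themselves, for their solvable subvarieties, and for all their subvarieties \cite[Problems~3--5]{KS}.

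We solve the first of these problems for all three varieties, and the other two for $\mathrm{Alt}$. The answer is positive for $\mathrm{Alt}$ and $\mathrm{Malc}$ and negative for $\mathrm{Jord}$.

The positive results rest on the nilpotency of the radical of the free alternative algebra \cite{ZS} and on the description of prime Malcev superalgebras \cite{Fil,Sh91}; the radical of the free Malcev algebra was identified in \cite{SK}. Several other ideas are borrowed. The passage from repeated even and odd arguments to arbitrary ones in Lemma~\ref{prime} is Zelmanov's \cite{Z88,ZS}. The use of an alternating central polynomial in Section~\ref{malcend} follows Razmyslov \cite{Raz} and Zubrilin. The fact that a multilinear s-identity involves boundedly many Peirce indices is also used by Shestakov and Zelmanov \cite{SZ} to bound spectra in primitive superalgebras. Lemma~\ref{frame} is in the spirit of Zelmanov's tetrad eaters \cite{Z83}.

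\section{Main definitions and results}

A superalgebra is a \textit{$\V$-superalgebra} if its Grassmann envelope lies in the variety $\V$. Multilinear polynomials are evaluated in superalgebras with the Koszul signs. Let $\V_{r,s}$ be the supervariety generated by the free $\V$-superalgebra on $r$ even and $s$ odd generators. The variety $\V$ has a \textit{finite basic superrank} if some $\V_{r,s}$ contains all $\V$-superalgebras. Equivalently, every multilinear identity of that free superalgebra is an identity of~$\V$. This property is unaffected by field extensions, so we assume that $F$ is algebraically closed.

The \textit{hook} $H(r,s)$ is the set of partitions $\lambda$ with $\lambda_{r+1}\leqslant s$.

\begin{theorem}\label{thA}
Every variety of alternative algebras has a finite basic superrank. If the variety does not contain $\mathrm{Assoc}$, then its cocharacter lies in a hook.
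\end{theorem}

\begin{theorem}\label{thM}
The cocharacter of the Jacobian ideal of the free Malcev algebra lies in a hook.
\end{theorem}

\begin{corollary}\label{corM}
A variety $\V$ of Malcev algebras has a finite basic superrank whenever $\V\cap\mathrm{Lie}$ has one. In particular, $\mathrm{Malc}$ has a finite basic superrank.
\end{corollary}

\begin{theorem}\label{thJ}
There are finite-dimensional Jordan algebras $E_n$ such that, for all $r$ and $s$, we have $E_n\notin\mathrm{Jord}_{r,s}$ when $n$ is large enough. Hence the basic superrank of $\mathrm{Jord}$ is infinite.
\end{theorem}

Taking $s=0$, we obtain the answer to Shirshov's question.

\begin{corollary}
The basic rank of $\mathrm{Jord}$ is infinite.
\end{corollary}

Section~2 collects general facts on hooks. Sections~3, 4 and~5 contain the proofs of the three theorems. Section~6 lists what remains open.

\subsection*{Common notations}

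We write $X$ for the vector space spanned by a countable set of variables, and $(x,y,z)=xy\cdot z-x\cdot yz$. In associative algebras $a\circ b=ab+ba$. The multiplication operators $R_x$, $L_x$ act on the right. The unital universal multiplicative envelope of an algebra $A$ is $U(A)$. It is filtered by the length of words in the operators $R_a,L_a$ $(a\in A)$, and $\gr U(A)$ is the associated graded algebra.

\section{Hooks}

Relatively free algebras on $X$, their T-ideals and their envelopes are direct sums of irreducible polynomial $GL(X)$-modules. Call such a module \textit{small} if all its diagrams lie in one hook.

Smallness is preserved by subquotients, extensions and tensor products. The symmetric and exterior algebras $S(X)$ and $\Lambda(X)$ are small. So is the free algebra of a variety generated by a finite-dimensional algebra. By the Amitsur--Regev theorem \cite{AR}, so is the free algebra of a proper subvariety of $\mathrm{Assoc}$.

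We also use the hook theorem \cite{BR}: the $n$-th tensor power of a superspace of dimension $(r,s)$ contains precisely those irreducible $\mathrm S_n$-modules whose diagrams lie in $H(r,s)$.

\begin{lemma}\label{crit}
Let $K$ be a small T-ideal of the free $\V$-algebra. If the subvariety defined by $K$ has a finite basic superrank, then so has $\V$.
\end{lemma}

\begin{proof}
Take $r,s$ large, and let $f\neq0$ be multilinear. If $f\notin K$, then $f$ is nonzero on a superalgebra of the subvariety with $r$ even and $s$ odd generators. If $f\in K$, then by the hook theorem $f$ is nonzero on the generators of the free $\V$-superalgebra of rank $(r,s)$.
\end{proof}

\begin{lemma}\label{ext}
Let $A$ be an algebra with a polynomial $GL(X)$-action, generated by a small submodule $W$. Let $K$ be an invariant ideal such that $A/K$ is small. Then $K$ is generated as an ideal by a small submodule. If $A$ is associative and $K$ is nilpotent, then $A$ is small.
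\end{lemma}

\begin{proof}
Write $A=C\oplus K$ as a module, and let $Y$ be the projection of $W+CC$ to~$K$. If $K'$ is the ideal generated by $Y$, then $C+K'$ is a subalgebra containing $W$. Hence $K'=K$. In the associative case $K/K^2$ is an $A/K$-bimodule generated by $Y$, so it is small. Each $K^i/K^{i+1}$ is a quotient of a tensor power of $K/K^2$.
\end{proof}

\begin{lemma}\label{cyc}
Let $A$ be generated by $X$, and let $\omega$ be a skew-symmetric $k$-linear map on $A$, $k\geqslant2$, such that
\[
\omega(xy,z,\dots)+\omega(yz,x,\dots)+\omega(zx,y,\dots)=0.
\]
\textup{(a)} The values of $\omega$ are spanned by those with all arguments but one in $X$.\\
\textup{(b)} If $A$ is anticommutative and $k\geqslant4$, then $\omega$ vanishes when two arguments lie in $A^2$ or one lies in $A^3$.
\end{lemma}

\begin{proof}
(a) Use $\omega(xy,z,\dots)=\omega(x,yz,\dots)+\omega(y,zx,\dots)$ and induction on the degree.

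(b) The function $\omega(xy,z,t,\dots)$ of $x,y,z,t$ has the symmetries of a curvature tensor. Hence $\omega(xy,z,t,\dots)=\omega(zt,x,y,\dots)$. Consequently $\omega(a_1a_2,b_1b_2,c_1,c_2,\dots)$ is skew-symmetric in the pairs $a,b$, but symmetric in $a,c$ and in $b,c$. So it is zero. Finally, for $x\in A^2$ we have $\omega(xy,z,t,\dots)=\omega(zt,x,y,\dots)=0$.
\end{proof}

\section{Alternative algebras}

Let $\mathcal F$ be the free alternative algebra on $X$, let $D$ be its associator ideal, and let $T$ be the ideal of identities of the octonions. The radical of $\mathcal F$ is $D\cap T$ \cite{Sh75,ZSSS}, and it is nilpotent \cite{ZS}.

\subsection{Multiplicative envelopes}

\begin{lemma}\label{altU}
If a relatively free alternative algebra $A$ is small, then so is $U(A)$.
\end{lemma}

\begin{proof}
The associator is skew-symmetric. So in $\gr U(A)$ the elements $R_x$ anticommute, and both $L_xL_y$ and $[L_x,R_y]$ are equal to $\pm R_xR_y$. Thus $\gr U(A)$ is spanned by the words $R_{a_1}\cdots R_{a_k}$ and $L_aR_{a_1}\cdots R_{a_k}$.

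Alternative algebras satisfy
\[
(w,xy,z)+(w,yz,x)+(w,zx,y)=[(x,y,z),w].
\]
(Combine the linearization of $(w,x^2,x)=0$ with identity \eqref{m3} below for the commutator algebra.) Hence $R_{xy}R_z+R_{yz}R_x+R_{zx}R_y=0$ in $\gr U(A)$. By Lemma~\ref{cyc}(a), $\gr U(A)$ is a quotient of $(F\oplus A)^{\otimes2}\otimes\Lambda(X)$.
\end{proof}

\begin{lemma}\label{altPI}
If a T-ideal $\Gamma$ is not contained in $D$, then $A=\mathcal F/\Gamma$ is small.
\end{lemma}

\begin{proof}
Let $K_0$ be the intersection of the images of $D$ and $T$ in $A$, and put $K_{i+1}=K_i^2$. These are ideals. Since $K_1$ lies in the image of $D\cap T$, some $K_i$ is zero.

The algebra $A/K_0$ is small, being a subdirect product of an associative PI-algebra and a quotient of $\mathcal F/T$. Suppose that $A/K_i$ is small. By Lemma~\ref{ext}, the $U(A/K_i)$-module $K_i/K_{i+1}$ has a small generating subspace. By Lemma~\ref{altU} it is small. Hence so is $A/K_{i+1}$.
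\end{proof}

\subsection{The associator ideal}

\begin{lemma}\label{altD}
The ideal $D$ is small.
\end{lemma}

\begin{proof}
We use standard facts from \cite{ZSSS}. The nucleus $N$ of $\mathcal F$ contains $[x,y]^4$ and $[N,\mathcal F]$. For $n\in N$,
\[
n(x,y,z)=(nx,y,z)=(xn,y,z)=(x,y,z)n.
\]
It follows that $[n,n']$ annihilates all associators for $n,n'\in N$. It also follows that the nuclear elements annihilating all associators form an ideal. This ideal contains the T-ideal $\Gamma$ generated by $[[x,y]^4,[z,t]^4]$, and $\Gamma\not\subseteq D$.

Now $D$ is spanned by the values of $(x,y,z)$ and $(x,y,z)t$. Both maps factor through $\mathcal F/\Gamma$, which is small by Lemma~\ref{altPI}.
\end{proof}

If $\V\not\supseteq\mathrm{Assoc}$, then the free $\V$-algebra is small by Lemma~\ref{altPI}. Otherwise the image of $D$ in it is a small T-ideal defining $\mathrm{Assoc}$, which has basic rank~$2$. In both cases Lemma~\ref{crit} applies. This completes the proof of Theorem~\ref{thA}.

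\section{Malcev algebras}

\subsection{Operator identities}

Let $M$ be a Malcev algebra and $U=U(M)$. Put
\[
\Ja(x,y,z)=xy\cdot z+yz\cdot x+zx\cdot y,\qquad \Delta(x,y)=[R_x,R_y]-R_{xy},
\]
so that $v\Delta(x,y)=\Ja(v,x,y)$. By \cite{Sag}, the operator $D(x,y)=[R_x,R_y]+R_{xy}$ is a derivation, and
\begin{equation}\label{m1}
R_xR_yR_z-R_zR_xR_y=R_yR_{xz}+R_{yz}R_x+R_{xy\cdot z}.
\end{equation}
Set $y=x$ in \eqref{m1}, sum \eqref{m1} cyclically, and expand $[R_z,D(x,y)]=R_{zD(x,y)}$. This gives, respectively,
\begin{gather}
R_x\circ\Delta(x,z)=0,\label{m2}\\
\Delta(xy,z)+\Delta(yz,x)+\Delta(zx,y)=-2R_{\Ja(x,y,z)},\label{m3}\\
[R_z,\Delta(x,y)]=2\Delta(xy,z)+R_{\Ja(x,y,z)}.\label{m4}
\end{gather}

Let $\J$ be the span of the Jacobians and $\dd$ the span of all $\Delta(x,y)$. Then $R_\J\subseteq\dd$ and $[R_M,\dd]\subseteq\dd$. So $\J$ is an ideal of $M$, and $I=I(M)=\dd U$ is an ideal of $U$.

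For an ideal $K$ of $M$, let $(R_K)$ be the ideal of $U$ generated by $R_K$. Let $K^{[2]}$ be the ideal of $M$ generated by $KK$.

By \eqref{m2}, the function $R_x\circ\Delta(y,z)$ is skew-symmetric in $x,y,z$. Therefore
\[
R_x\circ(R_x\circ\Delta(y,z))=R_x\circ(R_y\circ\Delta(z,x))=[[R_x,R_y],\Delta(z,x)].
\]
Adding $[R_x,[R_x,\Delta(y,z)]]$ to both sides, we get
\begin{equation}\label{m5}
R_x^2\circ\Delta(y,z)\in\dd.
\end{equation}

\begin{lemma}\label{width}
Let $M$ be relatively free.\\
\textup{(a)} If $M$ is small, then so is $I$.\\
\textup{(b)} $(R_\J)\subseteq\dd+R_M\dd$.
\end{lemma}

\begin{proof}
By \eqref{m1}, a word of length $k\geqslant3$ in $\gr U$ is invariant under even permutations of its letters. So it is the sum of a symmetric and a skew-symmetric word. Since $R_\J\subseteq\dd$, relation \eqref{m5} shows that such a symmetric word vanishes if one letter lies in $\J$.

The homomorphism from $U$ onto the usual enveloping algebra of the Lie algebra $M/\J$ kills $I$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr I$ is therefore spanned by the symbols of $R_\J$ and $R_MR_\J$ and by the skew-symmetric words of length $k\geqslant2$. These words are proportional to the symbols of $\Delta(a_1,a_2)R_{a_3}\cdots R_{a_k}$. By \eqref{m3} they satisfy the hypothesis of Lemma~\ref{cyc}. This proves~(a).

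It also shows that the elements of $I$ of length at most~$3$ lie in $\dd+R_M\dd$. Consider a word of length $m$ whose letters are $m-1$ variables and one Jacobian of variables. It lies in $I$ and has degree $m+2$. By Lemma~\ref{cyc}(b), all skew-symmetric words of this degree and of length $4\leqslant k\leqslant m$ vanish. So our word has length at most~$3$, which proves~(b).
\end{proof}

\begin{lemma}\label{zero}
Let $K_1,K_2$ be ideals of $M$ with $K_1K_2=0$ and $K_1\subseteq M^2$. Then $\bigl((R_{K_1})(R_{K_2})I\bigr)^3=0$.
\end{lemma}

\begin{proof}
Let $Z=\Delta(K_1,K_2)$, and let $k_i$ denote elements of $K_i$. Since $\Ja(K_1,K_2,M)=0$, relation \eqref{m4} shows that $Z$ is central, and \eqref{m3} gives $\Delta(k_1a,k_2)=-\Delta(k_1,k_2a)$. In particular $\Delta(K_1K_1+K_1K_1\cdot M,K_2)=0$.

Let $k\in K_1$. By the linearization of \eqref{m5} in the free algebra, $(R_k\circ R_x)\Delta(k_1,k_2)$ is a combination of elements $\Delta(u,v)$, where $uv$ is a multilinear monomial in $x,k,k_1,k_2$. All of these vanish. Indeed, a monomial containing $k_2$ together with $k$ or $k_1$ is zero, and the remaining case was just treated.

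Now compute modulo the annihilator of $Z$. There $R_{K_1}$ anticommutes with $R_M$, so $R_{kD(a,b)}=[R_k,D(a,b)]=2R_kR_{ab}$. This element again anticommutes with each $R_z$, whence $R_k[R_{ab},R_z]=0$. As $K_1\subseteq M^2$, we get $R_{K_1}Z=0$ and then $Z^2=0$. Thus $Z^3=0$ in $U$.

Finally, the space $\Delta(K_2,M)$ is stable under commutation with $R_M$. Write a product as half the sum of the anticommutator and the commutator. Then the skew-symmetry of $R_x\circ\Delta(y,z)$, together with \eqref{m3} and \eqref{m4}, gives
\[
R_{K_2}\dd\subseteq\Delta(K_2,M)U,\qquad R_{K_1}\Delta(K_2,M)\subseteq ZU.
\]
Hence $(R_{K_1})(R_{K_2})I\subseteq ZU$.
\end{proof}

\subsection{The quotient $\J/\J^{[2]}$}

From now on $M$ is the free Malcev algebra on $X$, and $L=M/\J$ is the free Lie algebra.

\begin{lemma}\label{lie}
The ideal $I(L)$ of the Malcev envelope $U(L)$ is small.
\end{lemma}

\begin{proof}
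Put $E(x,y)=\Delta(x,y)+3R_{xy}$. Since $\J=0$ in $L$, relations \eqref{m3} and \eqref{m4} give
\[
[E(x,y),R_z]=E(xy,z)=E(xz,y)+E(x,yz).
\]
Hence $E(L,L)$ commutes with $\dd$.

By \eqref{m2} we have $R_x\circ E(x,z)=3R_x\circ R_{xz}$ and $[R_a\circ R_b,R_y]=R_{ay}\circ R_b+R_a\circ R_{by}$. Commute the first relation with $R_y$. From the result subtract the linearization of that relation at $x\mapsto xy$ and its instance $z\mapsto zy$. What remains is $\Delta(x,y)\circ E(x,z)=0$.

So $\Delta(x,y)E(z,t)$ is skew-symmetric in all four variables. By Lemma~\ref{cyc}(b), $\Delta(L^3,L)E(L,L)=0$. Both factors are stable under commutation with $R_L$. Therefore the ideals $I'$ and $\mathfrak e$ that they generate annihilate each other.

Modulo $\mathfrak e$, the map $x\mapsto-\frac12R_x$ is a Lie homomorphism and $[R_x^2,R_z]=0$. By Razmyslov's theorem \cite{Raz}, the identity $[x^2,z]=0$ generates all weak identities of the pair $(M_2(F),\mathfrak{sl}_2)$. Hence $U(L)/\mathfrak e$ is small. By \eqref{m3} and \eqref{m4}, $I'$ is generated by the elements $\Delta(x_1x_2\cdot x_3,x_4)$ with $x_i\in X$. Thus $I'$ is small.

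By the proof of Lemma~\ref{width}, $I(L)$ is spanned by the elements $\Delta(u,x_2)R_{x_3}\cdots R_{x_k}$, alternated in $x_2,\dots,x_k\in X$. So $I(L)/I'$ is a quotient of $(L/L^3)\otimes\Lambda(X)$.
\end{proof}

\begin{lemma}\label{top}
$\J/\J^{[2]}$ is small.
\end{lemma}

\begin{proof}
By \eqref{m4}, $\Ja(vz,x,y)\equiv-2\Ja(xy,v,z)$ modulo $\J M$. Applying this twice gives $\Ja(M^2,M,M)\subseteq\J M$. So $\J=\Ja(X,X,X)U$, and $\J I/\J^{[2]}$ is small by Lemma~\ref{lie}.

It remains to treat $V=\J/\J I$. This is a Lie module over $L$, spanned by the values of the map $f\colon\Lambda^3L\to V$ induced by the Jacobian. By \eqref{m2},
\begin{equation}\label{m6}
f(x,yx,z)=f(x,y,zx)=-f(x,y,z)x.
\end{equation}
Let $P_1=L^2$ and $P_{i+1}=P_iP_1$. The derivation $D(a,b)$ acts on $L$ and $V$ as $2R_{ab}$. Hence for $w\in P_1$,
\[
f(w,y,z)w=f(w,yw,z)+f(w,y,zw).
\]
With \eqref{m6} this gives $f(w,yw,z)=0$.

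Therefore each $R_b$ with $b\in P_1$ is self-adjoint for the form $f(\cdot,\cdot,z)$ on $P_1$. Then $R_{bc}=[R_b,R_c]$ is both self-adjoint and skew-adjoint, so $f(P_3,P_1,L)=0$. Linearize the first equality of \eqref{m6}:
\[
f(x,y,zw)=f(x,yw,z)+f(w,yx,z)-f(w,y,zx).
\]
Taking $z\in P_3$ and $w\in P_1$, we obtain $f(L,L,P_4)=0$.

So $V$ is a quotient of $\Lambda^3(L/P_4)$. Finally $L/P_4$ is small, because $P_1/P_2$ is a quotient of $\Lambda^2X\otimes S(X)$ and each $P_i/P_{i+1}$ is a quotient of its tensor power.
\end{proof}

\begin{lemma}\label{square}
If $K\subseteq\J$ is a T-ideal and $\J/K$ is small, then $\J/K^{[2]}$ is small.
\end{lemma}

\begin{proof}
Put $\mathfrak j=R_\J+\Delta(\J,M)$. By \eqref{m3}, $\mathfrak j=R_\J+\Delta(\J,X)$. This space is stable under commutation with $R_M$, so $\J^{[2]}\subseteq\J\mathfrak j$. By Lemma~\ref{top}, $\J=W+\J\mathfrak j$ with $W$ small.

Write $\J=C\oplus K$, and let $Y$ be the projection of $W+CC+\Ja(C,C,X)$ to~$K$. Then $Y$ is small and $K=Y+K\mathfrak j$. By induction on the degree, $K=Y+Y\mathcal R$, where $\mathcal R$ is the algebra generated by $\mathfrak j$.

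Since $K/K^{[2]}$ is a module over $\bar M=M/K$, it suffices to show that the image $\bar{\mathcal R}$ of $\mathcal R$ in $U(\bar M)$ is small. This algebra is generated by a small subspace and lies in $(R_\J)\subseteq I(\bar M)$.

Let $N=\{u\in\bar M\mid u\dd=0\}$. It is a T-ideal, and $N\J=0$. The map $u\mapsto\Ja(u,x',x'')$, with new variables $x',x''$, shows that every diagram of $\bar M/N$ is obtained from a diagram of $\J/K$ by removing two cells. So $\bar M/N$ is small. By Lemma~\ref{width}(a), $\bar{\mathcal R}$ is small modulo $\bar{\mathcal R}\cap(R_N)$. The latter ideal is nilpotent by Lemma~\ref{zero}. Now apply Lemma~\ref{ext}.
\end{proof}

\subsection{Prime superalgebras}

Call an ideal $K$ of a Malcev superalgebra $A$ \textit{nilpotent} if $A(R_K)^m=0$ for some~$m$. Then the iterated squares $K^{[2]},(K^{[2]})^{[2]},\dots$ reach zero. A finite sum of nilpotent ideals is nilpotent.

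Lemmas~\ref{width}(b) and~\ref{zero} are multilinear in nature and hold for superalgebras. For $K\subseteq\J(A)$, Lemma~\ref{zero} gives $(R_K)^9\subseteq(R_{K^{[2]}})$. So such a $K$ is nilpotent whenever $K^{[2]}$ is.

\begin{lemma}\label{prime}
Let $\V\subseteq\mathrm{Malc}$, and let a multilinear $f\in\J$ vanish on all prime $\V$-superalgebras. Then $f$ generates a nilpotent T-ideal of the free $\V$-algebra.
\end{lemma}

\begin{proof}
Let $A$ be the free $\V$-superalgebra on countably many even and countably many odd generators. Call a homogeneous element \textit{large} if the ideal it generates is not nilpotent.

\textit{Claim.} Let $g(y_1,\dots,y_n)$ be a multilinear polynomial with homogeneous coefficients from $A$. If no value of $g$ is large, then the ideal $K$ generated by all values of $g$ is nilpotent.

Each value is the image, under a surjective endomorphism, of one of $2^n$ values on new generators. So the nilpotency indices of the ideals generated by single values have a common bound $m_0$. Put $m_j=m_{j-1}^2$. The space $A(R_K)^m$ is spanned by products containing $m$ copies of $g$. We show by induction on $j$ that such a product vanishes if $m_j$ of the copies agree in their last $n-j$ arguments.

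This is clear for $j=0$. For $j>0$ we may assume that, apart from the prescribed coincidences, all arguments are distinct new generators. Let $\mathrm S_{m_j}$ permute the $j$-th arguments of the chosen copies. By induction, the product vanishes when any $m_{j-1}$ of these arguments are replaced by one new even generator, or by one new odd generator. So it is killed by symmetrization and by alternation over any $m_{j-1}$ of them. But every diagram with $m_j$ cells has a row or a column of length at least $m_{j-1}$. Hence the product is zero. The case $j=n$ proves the claim.

Suppose the lemma fails. By the claim, $f$ has a large value $a_1$. Let $a\in\J(A)$ be large, and let $(a)$ be the ideal it generates. By Lemma~\ref{width}(b), $(a)^{[2]}\subseteq a(R_\J)$ lies in the span of the elements $aR_{y_1}\cdots R_{y_i}$ with $i\leqslant3$. The ideal $((a)^{[2]})^{[2]}$ is not nilpotent. So the claim, applied to the finitely many polynomials
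\[
(aR_{y_1}\cdots R_{y_i})(aR_{z_1}\cdots R_{z_j}),\qquad i,j\leqslant3,
\]
yields a large element of $(a)(a)$.

We obtain nonzero elements $a_1,a_2,\dots$ with $a_{k+1}\in(a_k)(a_k)$. A graded ideal maximal among those containing no $a_k$ is prime, and $f$ does not vanish modulo it. This is a contradiction.
\end{proof}

\subsection{Smallness of the Jacobian ideal}\label{malcend}

Let $\mathbb M$ be the simple $7$-dimensional Malcev algebra. A prime non-Lie Malcev superalgebra has zero odd part \cite{Sh91}. It is then a central order in a form of $\mathbb M$ \cite{Fil}, and so it has the same identities as $\mathbb M$.

The operators $R_x$ generate $\operatorname{End}\mathbb M=M_7(F)$. This matrix algebra has a multilinear central polynomial that is skew-symmetric in $49$ of its variables \cite{Raz}. Substitute $R_{x_1},\dots,R_{x_7}$ for seven of these, and suitable operator words in new variables for all other variables. We obtain a multilinear $c(x_1,\dots,x_7)\in U$, depending on further variables, which is skew-symmetric in $x_1,\dots,x_7$ and takes scalar values on $\mathbb M$, not all zero.

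Let $H$ be the T-ideal generated by the following two identities of $\mathbb M$:
\[
h_1=(uv)c-(uc)v,\qquad h_2=\sum_{i=0}^7(-1)^ix_i\,c(x_0,\dots,\hat x_i,\dots,x_7).
\]
Let $C$ be the span of the values of $c$. Modulo $H$ it commutes with all multiplications, so $K=H+MCC$ is a T-ideal.

\textit{Step 1: $\J/(\J\cap K)$ is small.} The algebra $\mathbb M$ does not satisfy $K$, so all prime superalgebras satisfying $K$ are Lie. By Lemma~\ref{prime}, some iterated square of $\J$ lies in $K$. Apply Lemma~\ref{square} repeatedly, starting from $\J$.

\textit{Step 2: $K/H$ is small.} Let $f$ be multilinear and skew-symmetric in $u_1,\dots,u_8$, and put $g=f\,c(x_1,\dots,x_7)$. Modulo $H$, alternation of $g$ over $x_1,\dots,x_7,u_j$ gives zero for each $j$.

For a $7$-subset $S$ of the $15$ variables $x_i,u_j$, let $g_S=\operatorname{sgn}(\sigma)\,\sigma g$, where $\sigma$ is a permutation taking $\{x_1,\dots,x_7\}$ to $S$. Then $\sum_{S\subset S'}g_S\in H$ for every $8$-subset $S'$. The inclusion matrix of $7$-subsets in $8$-subsets of a $15$-set is invertible \cite{Go}, so $g\in H$.

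Let $\Gamma$ be the T-ideal generated by all such $f$. Then $M/\Gamma$ is small and $\Gamma C\subseteq H$. Since the values of $c$ commute modulo $H$, the multilinear map $ucc'$ spanning $K/H$ factors through $M/\Gamma$ in every variable. This completes the step.

\textit{Step 3.} By Steps 1 and 2, $\J/(\J\cap H)$ is small. By Lemma~\ref{width}(b), the ideal $(\J\cap H)^{[2]}\subseteq H(R_\J)$ lies in the span of the values of $\Ja(h_i,x,y)$ and $\Ja(h_iz,x,y)$, $i=1,2$. These four polynomials vanish on all prime Malcev superalgebras. By Lemma~\ref{prime}, some iterated square of $\J\cap H$ is zero. By Lemma~\ref{square}, $\J$ is small.

This completes the proof of Theorem~\ref{thM}. Corollary~\ref{corM} follows from Lemma~\ref{crit}, since $\mathrm{Lie}$ has basic rank~$2$.

\section{Jordan algebras}

Let $B_n=F1\oplus Fv_1\oplus\dots\oplus Fv_n$, with $v_iv_j=\delta_{ij}1$, be the Jordan algebra of a bilinear form. Let $Q$ be the T-ideal of the identities common to all $B_n$. It is finitely generated by a theorem of Vasilovskii \cite{Vas}.

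We construct a universal identity of Jordan algebras in which some variables are restricted to lie in $Q(J)$. In a finitely generated superalgebra, these variables may also take the values of a polynomial outside $Q$. The algebras $E_n$ will violate the resulting identity.

\subsection{Preliminary identities and frames}

We refer to \cite{Jac} for the basic facts. Put $U_x=2R_x^2-R_{x^2}$. The operators $[R_a,R_b]$ are derivations, and
\begin{gather}
[R_{ab},R_c]+[R_{bc},R_a]+[R_{ca},R_b]=0,\label{j1}\\
R_aR_bR_c+R_cR_bR_a+R_{ac\cdot b}=R_{ab}R_c+R_{bc}R_a+R_{ac}R_b.\label{j2}
\end{gather}
Given a product $uv$, let $\xi,\eta,\zeta$ denote the operations of multiplying $u$, $v$ and $uv$, respectively, by $a$. Let $\xi',\eta',\zeta'$ denote the same operations for $a^2$. The linearized Jordan identity in $u,v,a,a$ says that
\begin{equation}\label{j3}
\xi^2+\eta^2+\zeta^2=2\zeta\xi+\eta'=2\zeta\eta+\xi'=\zeta'+2\xi\eta.
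\end{equation}

Let $J=J_1\oplus J_{1/2}\oplus J_0$ be the Peirce decomposition for an idempotent $e$. Then $\rho(a)=2R_a|_{J_{1/2}}$ is a Jordan homomorphism from $J_1$ to $\operatorname{End}J_{1/2}$. We write its action on the left. For $a\in J_1$ and $x,y\in J_{1/2}$,
\begin{equation}\label{j4}
a(xy)_1=(ax\cdot y)_1+(x\cdot ay)_1,\qquad (x^2)_1x=(x^2)_0x.
\end{equation}
In particular, $(J_{1/2}^2)_1$ is an ideal of $J_1$, and $\mathcal K_e=(J_{1/2}^2)_1+J_{1/2}+J_0$ is an ideal of $J$.

An \textit{s-identity} is a Jordan polynomial that vanishes in all special Jordan algebras. The next lemma is well known.

\begin{lemma}\label{jwidth}
If $f$ is multilinear, then the T-ideal generated by $f$ is spanned by the values of $f$, $fa$ and $fa\cdot b$.
\end{lemma}

\begin{proof}
The spans of the values of these polynomials are stable under derivations. Now use \eqref{j2} and the equality
$R_aR_bR_c-R_cR_bR_a=[R_a,R_b]R_c+R_b[R_a,R_c]+[R_b,R_c]R_a$.
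\end{proof}

A \textit{$k$-frame} in $J$ is a tuple $\mathbf v=(v_1,\dots,v_k)$ with $v_iv_j=\delta_{ij}e$ and $ev_i=v_i$ for some idempotent $e$. The operators $U_{v_i}$ restrict to commuting involutive automorphisms of $J_1$. Put
\[
J^\pm(\mathbf v)=\{z\in J_1\mid zU_{v_i}=\pm z\text{ for all }i\},\qquad J^\circ(\mathbf v)=J_{1/2}.
\]
Each of these spaces is the image of an operator polynomial in $\mathbf v$. An element $w\in J_1$ lies in $J^-(\mathbf v)$ exactly when $v_iw=0$ for all $i$. For the empty frame, all three spaces are defined to be $J$.

\subsection{Reduction to bounded dimension}

\begin{lemma}\label{bound}
Given $\V\subseteq\mathrm{Jord}$, $k\geqslant0$ and $m\geqslant1$, there is a number $\delta$ with the following property. Let $f(\mathbf v,w;y_1,\dots,y_m)$ be multilinear in the $y_i$ and arbitrary in the other variables. Suppose that $f$ vanishes whenever $\mathbf v$ is a $k$-frame, $w\in J^-(\mathbf v)$ and $y_i\in J$, in all $J\in\V$ of dimension at most $\delta$. Then it vanishes under these conditions in all $J\in\V$.
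\end{lemma}

\begin{proof}
Let $L$ be the $\V$-algebra generated by a $k$-frame $\mathbf v$, an element $w\in L^-(\mathbf v)$ and $y_1,\dots,y_m$, subject only to the vanishing of all monomials that contain some $y_i$ twice. Then $L=C\oplus\bigoplus_IL_I$. Here $C$ is generated by $\mathbf v$ and $w$, and $L_I$ is multilinear in the $y_i$ with $i\in I\neq\varnothing$. Let $L_*$ be the component with $I=\{1,\dots,m\}$. We must show that each nonzero $f\in L_*$ survives in a quotient of $L$ of bounded dimension.

Put $t=w^2$. Odd powers of $w$ are annihilated by the $v_i$. So \eqref{j1} shows that $R_{t^j}$ commutes with $R_{v_i}$. It also commutes with $R_e$, $R_w$ and $R_t$, and by \eqref{j2} all these operators generate $U(C)$. Thus $R_{t^j}$ is central in $U(C)$, and $C$ is spanned over $F[t]$ by $e,v_i,w,t$.

Let $Z=F[R_t,R_{t^2}]$. By \eqref{j2}, the quotient $U(C)/(R_t,R_{t^2})$ is an image of $U(C/t^2C)$, which is finite-dimensional. Using the grading by the degree in $w$, we see that $U(C)$ is a finite $Z$-module.

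The ring $\mathcal O=Z^{\otimes m}$ acts on each $L_I$ by the substitutions $y_i\mapsto y_iz$, $z\in Z$. Each $L_I$ is a finite $\mathcal O$-module. This is clear for $|I|=1$. In general, $L_I$ is generated over $U(C)$ by the spaces $Y=L_{I'}L_{I''}$, and $Y+Yt$ is $Z$-stable by \eqref{j3}. So induction on $|I|$ applies.

A finite $\mathcal O$-module is separated by its quotients of bounded dimension. Indeed, primary decomposition reduces this to a coprimary module. By Noether normalization, such a module is finite and torsion-free over a polynomial subring. So it is separated by its reductions modulo the maximal ideals of that subring.

Choose a quotient of $L_*$ of bounded dimension in which $f\neq0$. Its annihilator $\mathfrak a_i$ in the $i$-th copy of $Z$ has bounded codimension. Factor out of $L$ the ideal generated by all $y_i\mathfrak a_i$. Then $f$ survives, and the image $L'$ of $\bigoplus L_I$ has bounded dimension.

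Finally, consider those $c\in C$ for which $c$ and all $cg$, $g\in\{v_1,\dots,v_k,w\}$, annihilate $L'$. They form a subspace of bounded codimension in $C$. By \eqref{j2} it is an ideal, and we factor it out as well.
\end{proof}

Let $J$ be finite-dimensional and $w\in J$. Let $e_\lambda$ be the spectral idempotents of $w$ in the unital hull, and $J_{\lambda\mu}$ the corresponding Peirce spaces. On $J_{\lambda\mu}$ the operators $R_w$, $U_w$ and $2R_{w^2}$ have the single eigenvalues $(\lambda+\mu)/2$, $\lambda\mu$ and $\lambda^2+\mu^2$.

Let $g(a_1,\dots,a_p)$ be multilinear, and let $\varphi$ be a polynomial in $2p$ commuting variables. Let these variables act on $g$ as the substitutions $a_i\mapsto a_iU_w$ and $a_i\mapsto2a_iR_{w^2}$, and denote the result by $\varphi*g$.

Assign to each $a_i$ a \textit{type} $\epsilon_i\in\{+,-,\circ\}$. Let $\pi\in F^{2p}$ have $i$-th pair of coordinates $(1,2)$, $(-1,2)$ or $(0,1)$, according to the type. For $\xi=(\lambda_i,\mu_i)_{i\leqslant p}$ put $\Phi(\xi)=(\lambda_i\mu_i,\lambda_i^2+\mu_i^2)_{i\leqslant p}$.

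Call $\xi$ \textit{admissible} if $\Phi(\theta(\xi))=\pi$ for some odd function $\theta\colon F\to\{0,\pm1\}$, applied coordinatewise. In that case $\hat w=\sum\theta(\lambda)e_\lambda$ is an odd polynomial in $w$ and a $1$-frame, and
\begin{equation}\label{adm}
J_{\lambda_i\mu_i}+J_{-\lambda_i,-\mu_i}\subseteq J^{\epsilon_i}(\hat w).
\end{equation}

\begin{lemma}\label{select}
There is a polynomial $\varphi$ with $\varphi(\pi)=1$ and $\varphi(\Phi(\xi))=0$ for all inadmissible $\xi$.
\end{lemma}

\begin{proof}
Let $S_\xi$ be the subspace defined by all equations $x_a=\pm x_b$ (including $a=b$) that the coordinates of $\xi$ satisfy. The points of $\Phi^{-1}(\pi)$ have coordinates $0,\pm1$. If $S_\xi$ contains such a point $\xi'$, then $\theta(\pm\xi_a)=\pm\xi'_a$ is well defined, and $\xi$ is admissible. There are finitely many subspaces $S_\xi$, and their images under the finite map $\Phi$ are closed. Choose $\varphi$ vanishing on those images that do not contain $\pi$.
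\end{proof}

\subsection{Annihilators of s-identities}

\begin{lemma}\label{ann}
Let $P$ be a T-ideal generated by finitely many s-identities. There is a polynomial $\tau$, not an s-identity, whose T-ideal $T$ satisfies $P(J)T(J)=0$ in every Jordan algebra $J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{jwidth}, $P$ is spanned by the values of finitely many multilinear s-identities $f$, of degree at most $m$, say. Let $k=m(2m+1)+1$, let $s_i$ be the substitution $z_i\mapsto z_iw$, and put
\[
\tau=\prod_{i<j}(s_i-s_j)^{\kappa}\,\bigl(z_1R_{z_2}\cdots R_{z_k}\bigr).
\]
In the free associative algebra, encode $w^{n_0}z_1w^{n_1}\cdots z_kw^{n_k}$ by the monomial $x_0^{n_0}\cdots x_k^{n_k}$. Then $s_i$ acts as multiplication by $(x_{i-1}+x_i)/2$. So $\tau$ is not an s-identity, for any~$\kappa$.

By Lemma~\ref{jwidth}, we need $f(y)$ to annihilate $\tau$, $\tau a$ and $\tau a\cdot b$. By Lemma~\ref{bound} we may assume $\dim J\leqslant\delta$, with $\delta$ independent of $\kappa$. Take $\kappa=2\delta$. We may also assume that all $y_i$ and $z_j$ lie in Peirce spaces of $w$.

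Let $\Sigma$ be the set of Peirce indices of the $y_i$, so that $|\Sigma|\leqslant2m$. Put $e=\sum_{\lambda\in\Sigma}e_\lambda$. Then $y_i\in J_1$ and $\rho(f(y))=0$. By \eqref{j4}, $f(y)$ annihilates the ideal $\mathcal K_e$.

If some $z_j$ has an index outside $\Sigma$, then $\tau\in\mathcal K_e$. Otherwise two elements $z_i,z_j$ lie in the same Peirce space, and the factor $(s_i-s_j)^\kappa$ makes $\tau$ zero.
\end{proof}

\subsection{Algebras with a large frame}

Let $\V$ be a variety of Jordan algebras satisfying a multilinear identity of degree $d\geqslant2$ that is not an s-identity. Put $l=d^2+5$ and $n=2l$.

\begin{lemma}\label{frame}
If $J\in\V$ has an $n$-frame $\mathbf v$ and $z\in Q(J)\cap J^+(\mathbf v)$, then $\rho(z)^{2d^2}=0$.
\end{lemma}

\begin{proof}
Put $N=J_{1/2}$ and $\bar J=\rho(J_1)$. Let $A$ be the associative algebra generated by $\bar J$. The elements $\gamma_i=\rho(v_i)$ generate a Clifford algebra $Cl\cong M_{2^l}(F)$. So $A=Cl\otimes A'$, where $A'$ is the centralizer of $Cl$. Let $\gamma_I$ be the ordered product of the $\gamma_i$ with $i\in I$, and let $\gamma=\gamma_1\cdots\gamma_n$.

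\textit{Step 1: coefficient spaces.} Conjugation by the $\gamma_i$ preserves $\bar J$ and acts on the $\gamma_I$ by distinct characters. Hence $\bar J=\bigoplus\gamma_IA_I$ with $A_I\subseteq A'$. If $|I|$ is even and $i\notin I$, then Jordan multiplication by $\gamma_i$ shows that $A_I=A_{I\cup\{i\}}$. So $A_I$ depends only on $\lfloor|I|/2\rfloor$.

For $0\leqslant j\leqslant n+1$ put $A^{(j)}=A_I$, where $|I|=j-1$ for odd $j$ and $|I|=n-j$ for even $j$. Then $A^{(j)}=A^{(n+1-j)}$, and each $A_I$ is one of $A^{(0)},\dots,A^{(l)}$. For $b\in A'$ and $|I|\in\{j-1,j\}$,
\[
\gamma^{j+1}\gamma_Ib\in\bar J\iff b\in A^{(j)}.
\]
Take the Jordan product of two such elements, with index sets of sizes $j,k\leqslant l$ meeting in $c$ points. This gives
\begin{equation}\label{rule}
ab\pm(-1)^cba\in A^{(j+k+1-2c)}\qquad\bigl(a\in A^{(j)},\ b\in A^{(k)},\ 0\leqslant c\leqslant\min(j,k)\bigr),
\end{equation}
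where the sign $\pm$ depends only on $j$ and $k$.

Let $S_j=A^{(j)}+\dots+A^{(l)}$. In \eqref{rule} we can choose $c$ so that the upper index is $\max(j,k)$ or $\max(j,k)+1$. Therefore $\bb_j=S_jA=AS_j$ is an ideal. Put $\bb=\bb_2$.

\textit{Step 2: $\bb^{d^2}=0$.} Let $2\leqslant k\leqslant j<d$. The cases $c=0$ and $c=1$ of \eqref{rule} give $A^{(k)}A^{(j)}\subseteq S_{j+1}$. Hence $\bb\,\bb_j\subseteq\bb_{j+1}$, and so $\bb^{d-1}\subseteq\bb_d$.

Now let $b_i\in A^{(k_i)}$ with $d\leqslant k_i\leqslant l$, for $i=1,\dots,d$. Choose sets $I_i$ of sizes $k_i$ as follows. For each pair $i<j$ reserve two points, put the first in $I_i$, and put one of the two in $I_j$. Complete the sets in a fixed way from the unreserved points. As the choices vary, the elements $\eta_i=\gamma^{k_i+1}\gamma_{I_i}$ realize all patterns of signs $\eta_j\eta_i=\varepsilon_{ij}\eta_i\eta_j$.

Write the identity of $\V$ in associative form as $\sum\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}$, with the variables numbered so that $\alpha_{\mathrm{id}}\neq0$. Substituting $x_i=\eta_ib_i$ gives
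\[
\sum_\sigma\alpha_\sigma\Bigl(\prod_{\text{inversions of }\sigma}\varepsilon_{ij}\Bigr)b_{\sigma(1)}\cdots b_{\sigma(d)}=0.
\]
Averaging over all patterns yields $b_1\cdots b_d=0$. Thus $\bb_d^d=0$.

\textit{Step 3: $\rho(Q(J_1))\subseteq\bb$.} Modulo $\bb$ we have $\bar J=A^{(1)}\oplus W$, where $W=\sum\gamma_iA^{(1)}+\gamma A^{(0)}$. The products $\gamma_1a\circ\gamma_2b$ and $\gamma_1a\circ\gamma b$ show that $A^{(1)}$ is central modulo $\bb$. Also $W\circ W\subseteq A^{(1)}$ modulo $\bb$. So the image of $\bar J$ is the Jordan algebra of a symmetric bilinear form over a commutative ring, and it satisfies $Q$.

\textit{Step 4: if $z\in(N^2)_1\cap J^+(\mathbf v)$, then $\rho(z)N\subseteq\bb N$.} Suitable multiples of the derivations $[R_{v_{2i-1}},R_{v_{2i}}]$, $i\leqslant l$, kill $e$ and $J_0$ and act on $N$ as the commuting operators $\frac{\sqrt{-1}}2\gamma_{2i-1}\gamma_{2i}$. They decompose $N$ into weight spaces $N_\mu$ with $\mu\in\{\pm\frac12\}^l$. The centralizer $A'$ preserves these spaces.

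Put $\langle x,y\rangle=\rho((xy)_1)$. For $x\in N_\mu$ and $y\in N_\nu$, this element has weight $\mu+\nu$, and $(xy)_0=0$ unless $\mu+\nu=0$. Let $u\in F\gamma_1+F\gamma_2$ be nonzero of weight $\omega=(1,0,\dots,0)$. Then $u^2=0$, and $uN$ is the sum of the $N_\mu$ with $\mu_1=\frac12$. By Step~3, an element of $\bar J$ of weight $\omega$ lies in $uA^{(1)}+\bb$. An element whose weight has two nonzero coordinates lies in $\bb$.

Put $a=\rho(z)\in A^{(1)}$. The element $ua$ lies in $\rho((N^2)_1)$ and has weight $\omega$. So
\begin{equation}\label{sum}
ua=\sum\langle x,y\rangle,\qquad x\in N_\mu,\quad y\in N_\nu,\quad\mu+\nu=\omega,
\end{equation}
with $\mu,\nu$ depending on the summand.

Fix a summand, and write $\langle x,y\rangle\equiv ua'$ modulo $\bb$ with $a'\in A^{(1)}$. Choose a weight $\lambda$ with $\lambda_1=-\frac12$ that agrees with $\mu$ in coordinates $2,3$ and with $\nu$ in coordinates $4,5$. For $y'\in N_\lambda$, the elements $\langle x,y'\rangle$ and $\langle y,y'\rangle$ lie in $\bb$. The $J_0$-components of $xy$, $xy'$ and $yy'$ vanish. So the linearization of the second relation \eqref{j4} gives $\langle x,y\rangle y'\in\bb N$.

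Thus $a'$ maps $uN_\lambda$ into $\bb N$. Since $uN_\lambda$ generates $N$ over $Cl$, we get $a'N\subseteq\bb N$. Finally, $ua\equiv u\sum a'$ implies $a\equiv\sum a'$ modulo $\bb$, because $A=Cl\otimes A'$.

\textit{Step 5: in the situation of Step 4, $a^2\in\bb$.} By \eqref{j4},
\begin{equation}\label{der}
\beta\circ\langle x,y\rangle=\langle\beta x,y\rangle+\langle x,\beta y\rangle\qquad(\beta\in\bar J).
\end{equation}
Applying this to \eqref{sum}, we get $2ua^2=\sum\bigl(\langle ax,y\rangle+\langle x,ay\rangle\bigr)$. Here $x,y\in uN$, and $ax,ay\in u\bb N$ by Step~4. So it suffices to show that $\langle u\bb N,uN\rangle\subseteq\bb$.

The space $\bb N$ is the sum of the spaces $bN$, where $b\in A_I$ and $|I|$ is even with $2\leqslant|I|\leqslant n-2$. For such $b$ choose $K\subseteq\{3,\dots,n\}$ with $|K|=|I|-1$, and put $\beta=u\gamma_Kb$. Then $\beta\in\bar J\cap\bb$, $\beta N=ubN$ and $\beta uN=0$. By \eqref{der}, $\langle\beta x,y\rangle=\beta\circ\langle x,y\rangle\in\bb$ for all $x\in N$ and $y\in uN$.

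\textit{Conclusion.} Since $J/\mathcal K_e\cong J_1/(N^2)_1$, the given element $z$ is a sum $z'+z''$ with $z'\in Q(J_1)$ and $z''\in(N^2)_1$. After projecting, both lie in $J^+(\mathbf v)$. By Steps 3 and 5, $\rho(z)^2\in\bb$, and Step~2 finishes the proof.
\end{proof}

\subsection{Elimination of the frame}

A \textit{spinor bimodule} over $B_n$ is a Jordan bimodule on which $1$ acts as $\frac12$. We keep $\V$, $d$ and $n$ as above.

\begin{lemma}\label{elim}
For each $0\leqslant k\leqslant n$ there is a multilinear polynomial $g_k(y;z_1,\dots,z_{2d^2};u_1,\dots,u_q)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] It vanishes whenever $\mathbf v$ is a $k$-frame in some $J\in\V$, $y\in J^\circ(\mathbf v)$, $z_i\in Q(J)\cap J^+(\mathbf v)$ and $u_i\in J^-(\mathbf v)$.
\item[\textup{(ii)}] For suitable $u_i\in\{v_{k+1},\dots,v_n\}\subset B_n$ and all $z_i=1$, it acts on the elements $y$ of every spinor bimodule as a nonzero scalar.
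\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{frame}, we may take for $g_n$ the linearization of $yR_z^{2d^2}$.

Suppose that $g_{k+1}$ is given. Assign the types $\circ$, $+$, $-$ to the variables $y$, $z_i$, $u_i$, take $\varphi$ from Lemma~\ref{select}, and put $g'=\varphi^\kappa*g_{k+1}$. We claim that, for large $\kappa$, the polynomial $g'$ satisfies (i) for $k$-frames $\mathbf v$ and all $w\in J^-(\mathbf v)$.

The ideal $Q(J)$ is spanned by the values of finitely many multilinear polynomials. The projections to $J^\epsilon(\mathbf v)$ are polynomial in $\mathbf v$. So by Lemma~\ref{bound} we may assume that $\dim J\leqslant\delta$, where $\delta$ does not depend on $\kappa$. Let $p$ be the number of variables of $g_{k+1}$, and take $\kappa=\delta^p$.

The spaces in (i) are stable under $U_w$ and $R_{w^2}$. So we may assume that the $i$-th argument lies in a joint generalized eigenspace of these operators, that is, in some $J_{\lambda_i\mu_i}+J_{-\lambda_i,-\mu_i}$. If $(\lambda_i,\mu_i)_i$ is inadmissible, then $\varphi^\kappa$ annihilates the tensor product of these eigenspaces.

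Otherwise take $\hat w$ as in \eqref{adm}, and put $e'=\hat w^2$. This idempotent is a polynomial in $w^2$. So $R_{e'}$ commutes with each $R_{v_j}$, as in the proof of Lemma~\ref{bound}. Hence $v_j=v_j'+v_j''$, where $v_j'$ and $v_j''$ lie in the Peirce $1$- and $0$-spaces of $e'$. On the former space $U_{v_j}=U_{v_j'}$, and $\hat wU_{v_j}=-\hat w$.

Therefore $\mathbf v'=(v_1',\dots,v_k',\hat w)$ is a $(k+1)$-frame. By \eqref{adm}, the part of each space in (i) that lies in the chosen eigenspace is contained in the corresponding space for $\mathbf v'$. So $g_{k+1}$ vanishes on these parts, and hence so does $g'$. This proves the claim.

Now take $w=v_{k+1}$ and the arguments given by (ii) for $g_{k+1}$. They are eigenvectors of $U_w$ and $2R_{w^2}$, with eigenvalues $\pi$. So $g'$ and $g_{k+1}$ take the same value. Let $g_k$ be the linearization of a $w$-homogeneous component of $g'$ that is nonzero at these arguments.
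\end{proof}

\subsection{The auxiliary algebras $E_n$}

Let $n\geqslant4$. Let $Cl\supset B_n$ be the Clifford algebra, and let $N=N_1\oplus N_2\oplus N_3$ be the sum of three copies of its left regular module. For $a\in Cl$, let $a_i$ denote the action of $a$ on the $i$-th factor of $N^{\otimes3}$. Define maps $\epsilon_i\colon N^{\otimes3}\to S^2N\otimes N$ and $r_a$ by
\[
\epsilon_i(y_1\otimes y_2\otimes y_3)=y_jy_k\otimes y_i\quad\bigl(\{i,j,k\}=\{1,2,3\}\bigr),\qquad r_a=\sum_i\epsilon_ia_i.
\]
Let $N'$ be the quotient of $S^2N\otimes N$ by the images of all $r_a$ with $a\in B_n$. Equivalently, we factor out all elements $y^2\otimes ay$.

Put $E_n=B_n\oplus N\oplus S^2N\oplus N'$, with summands of degrees $0,1,2,3$. The multiplication is commutative, extends that of $B_n$, and vanishes in degrees above~$3$. For $a\in B_n$ and $x,y,z\in N$ it is given by
\begin{gather*}
a\cdot x=\tfrac12ax,\qquad x\cdot y=xy,\qquad a\cdot xy=\tfrac12\bigl((ax)y+x(ay)\bigr),\\
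xy\cdot z=xy\otimes z,\qquad a\cdot\epsilon_3=\tfrac12\epsilon_3(a_1+a_2-a_3).
\end{gather*}

\begin{lemma}\label{Ejord}
$E_n$ is a Jordan algebra, and $N'$ is a spinor bimodule over $B_n$.
\end{lemma}

\begin{proof}
The action on $N'$ is well defined, because $2a\cdot r_b=r_b(a_1+a_2+a_3)-r_{a\circ b}$. Next,
\begin{equation}\label{quad}
\epsilon_3(a_3-a_1)(a_3-a_2)=r_{a^2}-r_a(a_1+a_2)+r_1a_1a_2=0\quad\text{in }N'.
\end{equation}
This says that $a\mapsto2R_a$ is a Jordan homomorphism into $\operatorname{End}N'$. So $N$, $S^2N$ and $N'$ are Jordan bimodules. It remains to check the linearized Jordan identity when two or three arguments have positive degree.

Let two arguments $u,v$ have positive degree. The operators $[R_a,R_b]$ act on all tensors as $\pm\frac14\sum_i[a,b]_i$, with one and the same sign, so they are derivations. Hence we only need \eqref{j3}. For $u,v\in N$ we have $\xi=a_1/2$, $\eta=a_2/2$ and $\zeta=\xi+\eta$, and \eqref{j3} holds identically. For $u\in S^2N$ and $v\in N$ we have $\xi=(a_1+a_2)/2$, $\eta=a_3/2$ and $\zeta=\xi-\eta$. Then the four expressions in \eqref{j3} differ by multiples of \eqref{quad}.

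Let three arguments lie in $N$. The two cases are
\begin{gather*}
(y^2\cdot a)\cdot y-y^2\cdot(a\cdot y)=\tfrac12r_1(ay\otimes y\otimes y)-\tfrac13r_a(y\otimes y\otimes y),\\
(y^2\cdot x)\cdot a+2((y\cdot a)\cdot x)\cdot y-y^2\cdot(x\cdot a)-2(y\cdot a)\cdot(x\cdot y)\\
\hspace{12em}=r_1(ay\otimes y\otimes x)-r_a(y\otimes y\otimes x).
\end{gather*}
Both right-hand sides vanish in $N'$.
\end{proof}

\begin{lemma}\label{Eexc}
There is an s-identity $p$, independent of $n$, that takes a nonzero value in $N'\subset E_n$ for every $n\geqslant4$.
\end{lemma}

\begin{proof}
Put $\mathcal H=16(R_{b_1}R_{b_2}R_{b_3}R_{b_4}+R_{b_4}R_{b_3}R_{b_2}R_{b_1})$ and
\[
\Theta=2y^2\cdot y\mathcal H-y\mathcal HU_y-y^3\mathcal H.
\]
Consider an associative algebra with an idempotent $e$. Let $b_i\in J_1$, and let $y=y_{10}+y_{01}\in J_{1/2}$. Then $y\mathcal H=hy_{10}+y_{01}h$, where $h=b_1b_2b_3b_4+b_4b_3b_2b_1$. The $10$-components of the three terms of $\Theta$ are
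\[
y_{10}y_{01}hy_{10}+hy_{10}y_{01}y_{10},\qquad y_{10}y_{01}hy_{10},\qquad hy_{10}y_{01}y_{10}.
\]
The $01$-components are symmetric to these. So $\Theta=0$.

Linearize $\Theta$ in $y$. Give the $b_i$ type $+$ and the three new variables type $\circ$, and put $p=\varphi*\Theta$ with $\varphi$ from Lemma~\ref{select}. Evaluate $p$ in a matrix algebra with $w$ diagonal and the other arguments in Peirce spaces of $w$. Either $\varphi$ gives a zero factor, or $\Theta$ vanishes by \eqref{adm} with $e=\hat w^2$. Diagonalizable matrices are dense, so $p$ vanishes on all matrix algebras. Hence $p$ is an s-identity.

In $E_n$ take $w=1$, $b_i=v_i$ and the other arguments in $N$. Then $p$ reduces to the linearization of $\Theta=8y^2\otimes hy$, where now $h=v_1v_2v_3v_4$. So we must show that $r_h\neq0$ in $N'$.

Identify $N_1\otimes N_2\otimes N_3$ with $Cl^{\otimes3}$. The component of $S^2N\otimes N$ of degree one in each $N_i$ is $\bigoplus\epsilon_i(Cl^{\otimes3})$. Given $\psi_1,\psi_2,\psi_3\in Cl^{\otimes3}$, map this component to $Cl^{\otimes3}$ by $\epsilon_i(x)\mapsto\psi_ix$. It suffices to choose the $\psi_i$ so that $\sum\psi_ia_i=0$ for $a\in B_n$, but $\sum\psi_ih_i\neq0$.

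Let $\alpha_k=v_k\otimes1\otimes v_k$ and $\beta_k=1\otimes v_k\otimes v_k$. The $\alpha_k$ are commuting involutions. The element $\alpha_k$ commutes with $\beta_k$ and anticommutes with $\beta_j$ for $j\neq k$. Put
\[
\psi=\prod_k(1-\alpha_k)\neq0,\quad\psi_1=\psi\Bigl(1-\sum_j\beta_j\Bigr),\quad\psi_2=-2\psi,\quad\psi_3=-\psi_1-\psi_2.
\]
Then $\sum\psi_i=0$, and
\[
\Bigl(\sum\psi_i(v_k)_i\Bigr)(v_k)_3=\psi_1(\alpha_k-1)+\psi_2(\beta_k-1)=-2\psi(1-\beta_k)+2\psi(1-\beta_k)=0.
\]
On the other hand,
\begin{align*}
\Bigl(\sum\psi_ih_i\Bigr)h_3&=\psi_1(\alpha_1\alpha_2\alpha_3\alpha_4-1)+\psi_2(\beta_1\beta_2\beta_3\beta_4-1)\\
&=2\psi(1+\beta_1+\beta_2+\beta_3+\beta_4-\beta_1\beta_2\beta_3\beta_4).
\end{align*}
This is nonzero, since its component with middle tensor factor $1$ is $2\psi$.
\end{proof}

\subsection{Infiniteness of the basic superrank}

\begin{lemma}\label{cliff}
For all $r,s$ there is a multilinear polynomial $f\notin Q$ all of whose values in the free Jordan superalgebra $\mathcal A$ of rank $(r,s)$ lie in $Q(\mathcal A)$.
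\end{lemma}

\begin{proof}
Let $\mathcal S=S(X\oplus S^2X)$. The free algebra of the variety defined by $Q$ embeds in the Jordan algebra $\mathcal S\otimes(F1\oplus X)$ of the generic bilinear form, each generator being sent to the sum of its scalar and vector copies. This embedding is $GL(X)$-equivariant, so it remains injective when $X$ is replaced by a superspace.

Thus $\mathcal A/Q(\mathcal A)$ embeds in a superalgebra that is a free module of rank $(r+1,s)$ over a supercommutative ring of scalars. By the hook theorem, it satisfies every multilinear identity belonging to a diagram outside $H(r+1,s)$.

Let $f$ be the linearization of
\[
\Bigl(\sum_{\sigma,\sigma'\in\mathrm S_{r+2}}\operatorname{sgn}(\sigma\sigma')\prod_{i=1}^{r+2}\bigl(x_{\sigma(i)}x_{\sigma'(i)}\bigr)\Bigr)^{s+1},
\]
with the product bracketed in any fixed way. Its diagram is the rectangle with $r+2$ rows of length $2s+2$. The displayed polynomial is nonzero at $x_i=v_i\in B_{r+2}$, so $f\notin Q$.
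\end{proof}

Let $P$ be the T-ideal generated by the s-identity $p$ of Lemma~\ref{Eexc}, and take $\tau$ and $T$ from Lemma~\ref{ann}. The polynomial $\tau^2$ is not an s-identity. Let $\V$ be the variety it defines, and take $g=g_0$ from Lemma~\ref{elim}.

For any Jordan algebra $J$, the ideal $P(J)$ is a bimodule over $J/T(J)$. The corresponding split null extension lies in $\V$. Therefore
\begin{equation}\label{main}
g\bigl(P(J);Q(J),\dots,Q(J);J,\dots,J\bigr)=0.
\end{equation}
This is a family of multilinear identities of $\mathrm{Jord}$, so it holds in Jordan superalgebras too.

Fix $r,s$ and take $f$ from Lemma~\ref{cliff}. Let $\Gamma$ be the T-ideal generated by $f$. By \eqref{main}, the identities
\[
g\bigl(P(J);\Gamma(J),\dots,\Gamma(J);J,\dots,J\bigr)=0
\]
hold in the free superalgebra of rank $(r,s)$, and hence in $\mathrm{Jord}_{r,s}$.

They fail in $E_m$ for all large $m$. Indeed, $B_m$ is simple and $f\notin Q$, so $1\in\Gamma(B_m)$. By Lemma~\ref{Eexc}, $P(E_m)$ contains a nonzero element $y$ of the spinor bimodule $N'$. By Lemma~\ref{elim}(ii), $g(y;1,\dots,1;u_1,\dots,u_q)\neq0$ for suitable $u_i\in B_m$.

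This completes the proof of Theorem~\ref{thJ}.

\section{Open problems}

Theorem~\ref{thA} and Corollary~\ref{corM} assert finiteness only. We have not computed the minimal pairs $(r,s)$, and we have not treated solvable Jordan varieties.

\begin{enumerate}
\item Find all minimal pairs $(r,s)$ for $\mathrm{Alt}$ and $\mathrm{Malc}$.
\item Is every variety of alternative algebras that does not contain $\mathrm{Assoc}$ generated by the Grassmann envelope of a finite-dimensional superalgebra?
\item Let $\mathrm{Jord}_r$ be the variety generated by the free Jordan algebra of rank $r$. For which $r$ is the inclusion $\mathrm{Jord}_r\subseteq\mathrm{Jord}_{r+1}$ strict?
\end{enumerate}

\end{document}
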